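# A short scalar proof of the global Airy asymptotics of the discrete Chebyshev polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Wong used Riemann–Hilbert analysis to obtain two Airy-type formulas for the discrete Chebyshev polynomials that together cover the complex plane. We give a short scalar proof with the same error $O(1/n)$. A Taylor expansion of the difference equation gives the asymptotics off the interval of orthogonality. A mean-value inequality then carries them onto the interval, including its turning points and endpoints. The printed formula needs a correction in its gamma-function factor. We prove the corrected formula uniformly in the whole plane, and deduce the printed one under restrictions that we show cannot be dropped.

## 1. Results

Fix $c\in(0,1)$ and let $n=cN\to\infty$. Write $h=1/N$, $z=x+iy$ and $\theta=\pi Nz$. Let $\pi_{N,n}$ be the monic orthogonal polynomial of degree $n$ for unit weights on $\{0,\dots,N-1\}$. Then
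$$p(z)=N^{-n}\pi_{N,n}(Nz-\tfrac12)$$
is monic and orthogonal on the nodes $z_k=(k+\frac12)h$, $0\le k<N$.

Following [1], put
$$a=\frac{1-\sqrt{1-c^2}}2,\qquad b=1-a,\qquad \mu(s)=\frac2{\pi c}\arcsin\min\Big\{1,\frac c{2\sqrt{s(1-s)}}\Big\},$$
$$g(z)=\int_0^1\log(z-s)\mu(s)\,ds,\qquad l=2\operatorname{Re}g(b),\qquad \widetilde\phi=\frac l2-g\pm\pi i\Big(1-\frac zc\Big)\quad(\pm y>0),$$
$$\xi=-n\widetilde\phi,\qquad f=(\tfrac32\xi)^{2/3},\qquad \beta=\Big(\frac{z-b}{z-a}\Big)^{1/4},\qquad D(z)=\frac{e^{Nz}\Gamma(Nz+\frac12)}{\sqrt{2\pi}\,(Nz)^{Nz}}.$$
The function $f$ is the $\widetilde f$ of [1], and is positive on $(0,a)$. Values on the real axis are one-sided limits.

Fix $x_0\in(a,b)$. The formulas in question have the shape
$$\pi_{N,n}(Nz-\tfrac12)=(-N)^n\sqrt\pi\,e^{nl/2}\Big\{[\lambda_1\mathrm{Ai}(f)+\lambda_2\mathrm{Bi}(f)]A+[\lambda_1\mathrm{Ai}'(f)+\lambda_2\mathrm{Bi}'(f)]B\Big\},\tag{1}$$
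$$A=\beta f^{1/4}\,[1+O(1/n)],\qquad B=\beta^{-1}f^{-1/4}\,[1+O(1/n)].\tag{2}$$
We say that they hold *strictly* if they hold as written. They hold *termwise* if each of the four products in (1) is allowed its own factor $1+O(1/n)$.

Theorem 5.1 of [1] asserts (1)–(2) for $x\le x_0$ with
$$\lambda_1=\sin\theta,\qquad\lambda_2=D\cos\theta,\tag{LW}$$
together with a mirror formula for $x\ge x_0$. Read literally, this is not true everywhere; see Theorem 2(c). The following version is true, with the same domain and error term.

**Theorem 1.** *Fix a sufficiently small $\delta>0$. Let $\Delta=D$ on the half-strip $\Sigma_\delta=\{x\le\delta,\ |y|\le\delta\}$, and $\Delta=1$ elsewhere. Then (1)–(2) hold strictly, and uniformly in the whole half-plane $x\le x_0$, with*
$$\lambda_1=\Delta^{-1}\sin\theta,\qquad\lambda_2=\Delta\cos\theta.$$

**Theorem 2 (the printed formula).** *There is $\kappa>0$ with the following property. Let $\mathcal E$ be the set of points of $\Sigma_\delta$ within $e^{-\kappa N}$ of a node, and take the coefficients (LW).*

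*(a) Formulas (1)–(2) hold termwise, uniformly for $x\le x_0$, $z\notin\mathcal E$. Since $\delta$ can be taken arbitrarily small, they hold termwise at every fixed $z$ with $x\le x_0$.*

*(b) They hold strictly and uniformly on the part of this set where $\operatorname{Re}\widetilde\phi\le0$ and $|z-a|\ge\delta$.*

*(c) None of these restrictions can be dropped. The termwise form fails at $z=h/2$. The strict form fails at every fixed $z$ with $\operatorname{Re}\widetilde\phi(z)>0$, and it is not uniform near $a$.*

**The right half-plane.** By symmetry, $p(1-z)=(-1)^np(z)$ and $\mu(1-s)=\mu(s)$. Replacing $z$ by $1-z$ turns $\widetilde\phi,f,D$ into the functions $\phi^*,f^*,D^*$ of [1]. It turns $\beta$ into $\beta^{-1}$, and $(\sin\theta,\cos\theta)$ into $(-1)^N(-\sin\theta,\cos\theta)$. The second formula of [1, Theorem 5.1] is therefore the first one evaluated at $1-z$, with $1-x_0$ in place of $x_0$. So our theorems cover both formulas.

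### Previous work and what is new

The proof in [1] transforms a $2\times2$ Riemann–Hilbert problem twice and studies the mapping properties of three phase functions. It then builds a parametrix in four regions, estimates the jumps contour by contour, and invokes a small-norm theorem.

Lin and Wong [2] treat Hahn polynomials with fixed parameters by the same method, using three regions. The general Riemann–Hilbert theory for discrete weights is due to Baik, Kriecherbauer, McLaughlin and Miller [3]. For real $z$, Pan and Wong [4] obtained full expansions of a different form by steepest descent in double integrals. Turning-point theories for difference equations are developed in [5, 6]. The only proofs I know of global complex formulas for these polynomials are those of [1, 2].

What is new here is the proof, together with the correction. The proof needs no Riemann–Hilbert problem, integral equation, contour deformation or turning-point theorem. Besides basic complex analysis, it quotes only the norm, zero location and difference equation of $p$, and standard formulas for $\Gamma$ and $\mathrm{Ai}$.

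Several ingredients have antecedents:

- Krasovsky [7] obtains zero distributions from the difference equation in the variable.
- Dunster, Gil and Segura [8] treat Airy coefficients as exact analytic functions, in the setting of differential equations.
- Lemma 5 is an easy case of Levinson's log log theorem [9]. We prove it in the spirit of Domar [10].
- The arcsine representation of $\mu$ comes from [11], and the function $D$ from [12].

## 2. The explicit functions

All our formulas are symmetric under complex conjugation, so we take $y\ge0$ whenever $\xi$ or $f$ appears.

### The phase

Put $\sigma=z(z-1)$, $r_t=\frac12\sqrt{1-t^2}$ and $R_t=\sqrt{\sigma+t^2/4}$, with $R_t\sim z$ at infinity. Write $R=R_c=\sqrt{(z-a)(z-b)}$.

The arcsine density on $I_t=[\frac12-r_t,\frac12+r_t]$ is $\pi^{-1}(s(1-s)-t^2/4)^{-1/2}$. Its integral over $0\le t\le c$ is $c\mu(s)$. Its logarithmic potential is $\log(r_tw_t/2)$, where
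$$z-\tfrac12=\tfrac12r_t(w_t+w_t^{-1}),\qquad |w_t|\ge1.$$
Here $|w_t|=1$ exactly on $I_t\supset[a,b]$. Consequently
$$cl=\int_0^c\log\frac{1-t^2}{16}\,dt,\qquad c\Big(g-\frac l2\Big)=\int_0^c\log w_t\,dt,\qquad v:=cg'=\int_0^c\frac{dt}{R_t}=\log\frac{2R+c}{2R-c}.\tag{3}$$

Taking imaginary parts in the definition of $w_t$ gives $|w_t|\ge1+y$. Thus
$$e^{\xi-i\theta}=(-1)^ne^{n(g-l/2)},\qquad |e^{\xi-i\theta}|\ge(1+y)^n.\tag{4}$$
The continuous function $\operatorname{Re}g-l/2$ vanishes on $[a,b]$, is positive elsewhere, and tends to infinity with $z$. So for small $\delta<a/4$ there is $\kappa>0$ such that
$$\operatorname{Re}\xi\ge\kappa N\quad\text{on }\Sigma_{2\delta}.\tag{5}$$
These are the $\delta$ and $\kappa$ of the theorems.

Since $\int_a^1\mu=1-a/c$, we have $\xi(a)=0$. Since $0<c\mu\le1$, the Poisson integral gives $-\pi<\operatorname{Im}v<0$ for $y>0$. Hence, with the principal logarithm,
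$$\xi'=N(v+\pi i)=N\log\frac{c+2R}{c-2R},\qquad\operatorname{Im}\xi'>0\qquad(y>0).\tag{6}$$

Fix $x_1\in(x_0,b)$ and put
$$d=d(z)=\min\{\tfrac12,\operatorname{dist}(z,[0,1])\},\qquad F=N^{-2/3}f,\qquad A_0=\beta f^{1/4}.$$
The function $F$ does not depend on $N$.

**Lemma 3.**

*(i) $F$ and $A_0$ are holomorphic near $(0,b)$. On that interval they are real, with $F'<0$ and $A_0>0$.*

*(ii) $\xi/N-z\log z$ is holomorphic near $0$, and real for real $z$.*

*(iii) For $x\le x_1$ and $y\ge0$ we have $-\pi\le\arg F\le0$ and $\operatorname{dist}(F,(-\infty,0])\ge\mathrm{const}\cdot d$.*

*Proof.* (i) The right side of (6) is odd in $R=-(a-z)^{1/2}(b-z)^{1/2}$. It therefore equals $-N(a-z)^{1/2}\chi_1(z)$, where $\chi_1$ is holomorphic near $(0,b)$ and positive on it. Integration from $a$ gives $F=(a-z)\chi(z)$, with $\chi$ of the same kind. Then $F'=-\chi_1\chi^{-1/2}$ and $A_0=N^{1/6}((b-z)\chi)^{1/4}$.

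(ii) Since $c^2-4R^2=4z(1-z)$, we have
$$\xi'/N-\log z=\log\frac{4(1-z)}{(c-2R)^2},$$
and $R(0)=-c/2$.

(iii) For $y>0$, $\xi$ is the product of $a-z$ and the mean of $-\xi'$ over $[a,z]$. Both factors have argument in $(-\pi,0)$, so $-2\pi<\arg\xi<0$.

If $x\le a$, then $\arg(a-z)\ge-\pi/2$. If $a\le x\le x_1$, then $\operatorname{Re}\xi<0$, because $\operatorname{Re}\xi$ vanishes at $y=0$ and $\partial_y\operatorname{Re}\xi=-\operatorname{Im}\xi'<0$. In both cases $\arg\xi>-3\pi/2$. For real $z<a$ we have $\operatorname{Re}\xi>0$. Thus $F\in(-\infty,0]$ only for $z\in[a,x_1]$.

Near $[a,x_1]$, part (i) gives $|\operatorname{Im}F|\ge\mathrm{const}\cdot y$. At infinity $\xi/N\sim\pi iz$, so $|F|\to\infty$ and $\arg F\ge-2\pi/3-o(1)$. Compactness covers the remaining points. ∎

### Gamma and Airy functions

Stirling's formula with its Euler–Maclaurin remainder reads
$$\log D(z)=-\frac12\int_0^\infty\frac{\operatorname{dist}(t,\mathbb Z)^2}{(Nz+t)^2}\,dt.$$
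It gives
$$|\log D|\le\frac h{\operatorname{dist}(z,(-\infty,0])},\qquad\text{and}\qquad\log D=O(1)\ \text{ for }x\ge0.\tag{7}$$
Euler's reflection formula gives
$$T:=2e^{i\theta}\cos\theta\;D(z)=1/D(-z)\qquad(y\ge0).\tag{8}$$

We use the Airy formulas of [13, §§9.2, 9.7]. Put $\omega=e^{2\pi i/3}$ and
$$G(f)=\mathrm{Bi}(f)+i\,\mathrm{Ai}(f)=2e^{\pi i/6}\mathrm{Ai}(\omega f).$$
From now on we omit the argument $f$. The Wronskian is $\mathrm{Ai}\,\mathrm{Bi}'-\mathrm{Ai}'\,\mathrm{Bi}=1/\pi$. If $-\pi<\arg f\le0$ and $\rho=\operatorname{dist}(f,(-\infty,0])\ge1$, then
$$\mathrm{Ai}\simeq\frac{f^{-1/4}e^{-\xi}}{2\sqrt\pi},\qquad \mathrm{Ai}'\simeq-\frac{f^{1/4}e^{-\xi}}{2\sqrt\pi},\qquad G\simeq\frac{f^{-1/4}e^{\xi}}{\sqrt\pi},\qquad G'\simeq\frac{f^{1/4}e^{\xi}}{\sqrt\pi},\tag{9}$$
each with relative error $O(\rho^{-3/2})$.

These are the usual expansions, except for $\mathrm{Ai}$ and $\mathrm{Ai}'$ when $\arg f<-2\pi/3$. In that sector use $\mathrm{Ai}(f)=-\omega\mathrm{Ai}(\omega f)-\omega^2\mathrm{Ai}(\omega^2f)$. It adds a relative error $O(e^{2\operatorname{Re}\xi})$, and there $-\operatorname{Re}\xi\ge\frac23\rho^{3/2}$. The same argument shows that (9) gives upper bounds, up to constants, whenever $|f|\ge1$ and $-\pi\le\arg f\le0$.

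## 3. Asymptotics off the interval

We can afford to lose any power of $d$. Write $X=O^*(\eta)$ if there is a $K$, independent of $N$ and $z$, such that
$$|X|\le d^{-K}|\eta|\qquad\text{whenever }h\le d^K.$$
By enlarging $K$, an $O^*(h)$ quantity can be assumed smaller than any given power of $d$. So the usual rules for products, reciprocals and exponentials apply. Estimates $O^*(h^j)$ for holomorphic functions can be differentiated, by Cauchy's inequality on discs of radius $d/2$. Where $d$ is bounded below, $O^*$ is the ordinary $O$.

Define
$$q(z)=h\sum_k\frac{p(z_k)}{z-z_k},\qquad m_\pm=\frac{\beta^{-1}\pm\beta}2.$$
From $m_\pm^2=(z-\frac12\pm R)/(2R)$ we see that $m_\pm$ has no zeros off $[a,b]$ and that
$$\frac{m_\pm'}{m_\pm}=\frac{\pm1-R'}{2R}.\tag{10}$$
At infinity, $m_+\to1$ and $m_-\sim(b-a)/(4z)$.

**Proposition 4.** *On $\mathbb C\setminus[0,1]$,*
$$p=e^{ng}m_+\,[1+O^*(h)],\qquad q=2\pi e^{nl}e^{-ng}m_-\,[1+O^*(h)].$$

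*Proof.* **Zeros.** The zeros of $p$ lie in $(0,1)$. Orthogonality of $p(s)$ to $(p(z)-p(s))/(z-s)$ gives
$$p(z)q(z)=h\sum_k\frac{p(z_k)^2}{z-z_k}.$$
Hence $q$ has no zeros off $[0,1]$, and it is positive and decreasing on $(1,\infty)$. Also $q\sim\|p\|^2z^{-n-1}$ at infinity, where $\|p\|^2=h\sum_kp(z_k)^2$.

**The difference equation.** The Hahn difference equation [13, §18.22(ii)], with both parameters zero, says that $\mathcal Lp=0$, where
$$\mathcal LY(z)=\sum_{\epsilon=\pm1}\sigma(z+\tfrac12\epsilon h)\,[Y(z+\epsilon h)-Y(z)]-c(c+h)Y(z).$$
The rational function $\mathcal Lq$ vanishes at infinity for $n\ge2$, and has at most simple poles. Since $\sigma(0)=\sigma(1)=0$, it has no pole at $-h/2$ or $1+h/2$, and its residue at $z_k$ is $h\,\mathcal Lp(z_k)=0$. So $\mathcal Lq=0$ as well.

Let $Y=p$ (upper signs below) or $Y=q$ (lower signs), and put $u=hY'/Y$. The function $Y$ has at most $2N$ finite zeros and poles, all in $[0,1]$. Hence $u,u',u''=O^*(1)$, and Taylor's formula for $\log Y$ gives
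$$Y(z+\epsilon h)/Y(z)=e^{\epsilon u}\,[1+\tfrac12hu'+O^*(h^2)].$$

Insert this into $\mathcal LY=0$ for $|z|\le4$. One of $e^u,e^{-u}$ has modulus at most 1, and $|\sigma|\ge d^2$, so the equation shows that the other is $O^*(1)$. The equation then becomes
$$2\sigma(\cosh u-1)+h(\sigma\sinh u)'=c^2+ch+O^*(h^2).$$
By (3), $2\sigma(\cosh v-1)=c^2$ and $\sigma\sinh v=cR$. Therefore
$$2\sigma(\cosh u-\cosh v)=h\,[c-(\sigma\sinh u)']+O^*(h^2).\tag{11}$$

**First approximation.** By (11),
$$(e^u-e^v)(e^u-e^{-v})=O^*(h).$$
The two factors differ by $2cR/\sigma$, whose reciprocal is $O^*(1)$. So one factor is $O^*(h)$, and
$$u=\epsilon v+2\pi ij+O^*(h)\qquad\text{for some }\epsilon=\pm1,\ j\in\mathbb Z.$$

The same lower bound on $|\sinh v|$ shows that the numbers $\epsilon v+2\pi ij$ are separated by a power of $d$. Join $z$ to the point $2$ by a path in the disc of radius 4 on which $d$ stays at least $d(z)$. By continuity, $(\epsilon,j)$ is constant along this path. At the point $2$ we have $v>0$ and $\pm u>0$. Thus $u=\pm v+O^*(h)$.

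**Second approximation.** For $|z|\le3$ we may differentiate this estimate. Then (11) reads
$$\pm2cR\,(u\mp v)=hc\,(1\mp R')+O^*(h^2).$$
By (10), this says that $H=Ye^{\mp ng}/m_\pm$ satisfies $H'/H=O^*(h)$.

The function $H$ is holomorphic and zero-free off $[0,1]$, including at infinity. The maximum principle, applied to $z^2H'/H$, gives $H'/H=O(h|z|^{-2})$ for $|z|\ge3$. Integrate along the ray from $z$ that points directly away from the nearest point of $[0,1]$. This gives
$$H(z)=H(\infty)[1+O^*(h)].$$

**The constants.** For $p$ we have $H(\infty)=1$. For $q$ we have $H(\infty)=4\|p\|^2/(b-a)$. The classical norm [14, §2.8] is
$$\|p\|^2=\frac1{2n+1}\binom{2n}n^{-2}\prod_{j=1}^n(1-j^2h^2)=\frac\pi2\sqrt{1-c^2}\;e^{nl}\,[1+O(h)].$$
The second equality uses Stirling's formula, the trapezoidal rule for $\log(1-t^2)$, and (3). Since $b-a=\sqrt{1-c^2}$, the proof is complete. ∎

## 4. Removing the loss near the real axis

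**Lemma 5.** *Let $E_N$ be holomorphic on a fixed closed disc with real centre and radius at most $\frac12$. Suppose that, for some fixed $K$,*
$$|E_N|\le h|y|^{-K}\ \text{ if }h\le|y|^K,\qquad |E_N|\le\exp\big((N/|y|)^K\big)\ \text{ if }y\ne0.$$
*Then $E_N=O(h)$ uniformly on compact subsets of the open disc.*

*Proof.* The function $\psi=\log^+|NE_N|$ is continuous and subharmonic. Where the first hypothesis does not apply, $N<|y|^{-K}$. So the two hypotheses together give $\psi\le|y|^{-L}$, with $L$ independent of $N$.

Let $\rho(z)$ be the distance to the boundary circle. Let $M=\max\rho^L\psi$, attained at an interior point $z_*$. Choose $\varepsilon\in(0,1)$ with $(1-\varepsilon)^{-L}=2$, and average $\psi$ over the disc of radius $r=\varepsilon\rho(z_*)$ about $z_*$.

The strip $|y|\le r/4$ covers less than a third of this disc, and there $\psi\le2M\rho(z_*)^{-L}$. On the rest of the disc, $\psi\le(r/4)^{-L}$. The mean-value inequality gives
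$$M\le\tfrac23M+(4/\varepsilon)^L.$$
Thus $M$ is bounded independently of $N$. ∎

## 5. Proof of Theorem 1

### Step 1: an exact formula

Put $P=(-1)^ne^{-nl/2}p$ and $Q=(-1)^ne^{-nl/2}q/\pi$. By (4) and Proposition 4,
$$P=e^{\xi-i\theta}m_+[1+O^*(h)],\qquad Q=2e^{-\xi+i\theta}m_-[1+O^*(h)].\tag{12}$$
Define
$$V=-Q\cos\theta,\qquad U=\frac{P-V\sin\theta}{\cos\theta},\qquad\text{so that}\qquad P=V\sin\theta+U\cos\theta.\tag{13}$$
The residue of $Q$ at $z_k$ is $hP(z_k)/\pi$. Hence $V$ is entire and equals $P\sin\theta$ at the nodes. Since $\sin^2\theta=1$ there, $U$ has no poles in $0\le x\le1$.

For $\Delta=1$ or $\Delta=D$, *define*
$$A=\sqrt\pi\,(\Delta V\,\mathrm{Bi}'-\Delta^{-1}U\,\mathrm{Ai}'),\qquad B=\sqrt\pi\,(\Delta^{-1}U\,\mathrm{Ai}-\Delta V\,\mathrm{Bi}).\tag{14}$$
By the Wronskian,
$$\Delta V=\sqrt\pi\,(A\,\mathrm{Ai}+B\,\mathrm{Ai}'),\qquad \Delta^{-1}U=\sqrt\pi\,(A\,\mathrm{Bi}+B\,\mathrm{Bi}').$$
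So (13) is exactly (1), with the coefficients of Theorem 1. It remains to prove (2).

### Step 2: the estimate with a loss

Put $W=\Delta^{-1}U+i\Delta V$. We claim that
$$e^\xi\Delta V=-m_-+O^*(h),\qquad e^{-\xi}W=2m_++O^*(h)\tag{15}$$
in each of the following two cases.

*Case $\Delta=1$, $y\ge\delta d$.* This range contains all points with $0\le x\le x_1$ or $y\ge\delta$. Here
$$V=-\tfrac12(1+e^{2i\theta})e^{-i\theta}Q,\qquad W=\frac{2e^{i\theta}P}{1+e^{2i\theta}}-ie^{i\theta}Q.$$
We have $|e^{2i\theta}|\le h/y$, and $|e^{-2(\xi-i\theta)}|\le1/(ny)$ by (4). Both are $O^*(h)$, so (12) gives (15).

*Case $\Delta=D$, $z\in\Sigma_{2\delta}$.* Here $T=1+O^*(h)$ by (7) and (8), and
$$DV=-\tfrac12Te^{-i\theta}Q,\qquad \frac UD=\frac{2e^{i\theta}P+(1+e^{2i\theta})Q\sin\theta}{T}.$$
We have $|e^{i\theta}\sin\theta|\le1$, and $e^{-2\xi}=O(h)$ by (5). So (12) gives
$$e^\xi DV=-m_-+O^*(h),\qquad \frac U{e^\xi D}=2m_++O^*(h).\tag{16}$$
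Using (5) once more, we get (15).

Now (14) can be written as
$$A=\sqrt\pi\,(\Delta V\,G'-W\mathrm{Ai}'),\qquad B=\sqrt\pi\,(W\mathrm{Ai}-\Delta V\,G).$$
For $x\le x_1$, the relative errors in (9) are $O^*(h)$, by Lemma 3(iii). Since $m_+-m_-=\beta$ and $m_++m_-=\beta^{-1}$, we obtain
$$A/A_0-1=O^*(h),\qquad BA_0-1=O^*(h).\tag{17}$$
This proves (2) uniformly outside any fixed neighbourhood of $[0,x_0]$.

### Step 3: removing the loss

By compactness, it suffices to prove (2) in a fixed small disc about each point of $[0,\delta]$ when $\Delta=D$, and about each point of $[\delta,x_0]$ when $\Delta=1$.

On such a disc we have the following crude bounds:

- $P$, $\sin\theta$, $\cos\theta$, $e^{\pm\xi}$, $A_0^{\pm1}$ and the Airy functions are $O(e^{CN})$.
- $Q$ and $1/\cos\theta$ are $O(e^{CN}/|y|)$.
- $|D^{\pm1}|\le e^{1/|y|}$, by (7).

So every function considered below satisfies the second hypothesis of Lemma 5.

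*If the centre is not $0$,* the two functions in (17) are holomorphic in the disc, by Step 1 and Lemma 3(i). This includes the disc about the turning point $a$. They are real on the real axis, so (17) holds in both halves of the disc. Since $d\ge|y|$, Lemma 5 shows that they are $O(h)$.

*If the centre is $0$,* Lemma 3(ii) shows that $e^\xi D$ is $\Gamma(Nz+\frac12)$ times a zero-free holomorphic function. Its poles are simple and lie at the negative zeros of $\cos\theta$. At those points $V$ vanishes and $U$ has at most a simple pole. Hence both left sides in (16) are holomorphic in the disc, and they are real on the real axis.

Lemma 5 now improves the errors in (16), and hence in (15), to $O(h)$. The errors in (9) are also $O(h)$ here, since $F(0)>0$. So the calculation leading to (17) gives (2). This proves Theorem 1. ∎

## 6. Proof of Theorem 2

**Parts (a) and (b) on $\Sigma_\delta\setminus\mathcal E$.** On this set,
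$$1/D=O(1),\qquad |T|\ge\mathrm{const}\cdot e^{-\kappa N}.$$
Indeed, $T=(1+e^{2i\theta})D$. For $x\le0$ we have $|T|\asymp1$, by (7) and (8). For $x\ge0$ we have $|D|\asymp1$ and
$$|1+e^{2i\theta}|\ge\mathrm{const}\cdot\min\{1,\,N\min_k|z-z_k|\}.$$

By (5) and (9), $\mathrm{Ai}/\mathrm{Bi}$ and $\mathrm{Ai}'/\mathrm{Bi}'$ are $O(e^{-2\kappa N})$. So, whether $\lambda_1=\sin\theta$ or $\lambda_1=D^{-1}\sin\theta$, the two brackets in (1) equal $D\cos\theta\,\mathrm{Bi}$ and $D\cos\theta\,\mathrm{Bi}'$ up to factors $1+O(e^{-\kappa N})$. Theorem 1 therefore gives the strict form with the coefficients (LW).

**Parts (a) and (b) off $\Sigma_\delta$.** Here $D=1+O(h)$, so (a) is immediate from Theorem 1.

For (b), let $\Phi$ and $\Psi$ be the two brackets in (1) with the coefficients (LW). The Wronskian gives $D\cos\theta=\pi(\Psi\,\mathrm{Ai}-\Phi\,\mathrm{Ai}')$. With $A,B$ from (14) and $\Delta=1$, it follows that
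$$P=\sqrt\pi\,(\Phi A+\Psi B)+(1-D)U\cos\theta=\sqrt\pi\,(\Phi\widetilde A+\Psi\widetilde B),$$
where
$$\widetilde A=A-\sqrt\pi\,(D^{-1}-1)U\mathrm{Ai}',\qquad \widetilde B=B+\sqrt\pi\,(D^{-1}-1)U\mathrm{Ai}.$$

Suppose $\operatorname{Re}\xi\ge0$ and $|z-a|\ge\delta$. Then $\beta^{\pm1}=O(1)$, and $|f|\ge1$ for large $N$. The upper bounds from (9) give $U=\sqrt\pi(A\,\mathrm{Bi}+B\,\mathrm{Bi}')=O(e^\xi)$. Hence $U\mathrm{Ai}'=O(f^{1/4})$ and $U\mathrm{Ai}=O(f^{-1/4})$. So $\widetilde A$ and $\widetilde B$ satisfy (2).

**Part (c).** At $z=h/2$ we have $\cos\theta=0$, $\sin\theta=1$ and $D=\sqrt{e/\pi}$. Theorem 1 gives
$$P\sim-\sqrt{\pi/e}\;m_-(0)e^{-\xi}.$$
The coefficients (LW) would give $P\sim-m_-(0)e^{-\xi}$, even termwise. Since $m_-(0)\ne0$, this is false.

For the other two claims we use Stirling's series in the form $D-1\sim-h/(24z)$, valid locally uniformly off $(-\infty,0]$.

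Fix $z$ with $\operatorname{Re}\widetilde\phi(z)>0$. By the proof of Lemma 3, every nonreal $z$ with $a\le x\le x_0$ is such a point. No real point is, so we may take $y>0$. Write
$$\Phi=D\cos\theta\;G+i\,[(1-D)\cos\theta-e^{i\theta}]\,\mathrm{Ai},$$
and similarly for $\Psi$. If the strict form held, then by (9) the terms with $G,G'$ would contribute $O(|e^{\xi-i\theta}|)$ to $P$. The terms with $\mathrm{Ai},\mathrm{Ai}'$ would contribute a quantity of exact order $h|e^{-\xi-i\theta}|$, because $m_-(z)\ne0$. The latter is exponentially larger than $|e^{\xi-i\theta}|$, which contradicts (12).

Finally, on $[a,a+2h]$ we have $f\to0$ and $A_0\asymp N^{1/6}$. The function $\sin\theta\,\mathrm{Ai}+\cos\theta\,\mathrm{Bi}$ has opposite signs at consecutive multiples of $h$, so it has a zero in this interval. At that zero $|\cos\theta|$ is bounded below, since $\mathrm{Ai}(0)\ne0$. If the strict form with (LW) held uniformly, subtracting the formula of Theorem 1 would give
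$$(D-1)\cos\theta\;\mathrm{Bi}\;A_0\,[1+O(h)]=O(hN^{-1/6}).$$
The left side has exact order $hN^{1/6}$, a contradiction. ∎

The first two failures arise in the proof of [1, Theorem 5.1] at the point where a factor $D^{-1}$ and the terms $(D^{-2}-1)\mathrm{Ai}$ and $(D^{-2}-1)\mathrm{Ai}'$ are discarded.
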